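\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,algorithm,algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\essup}{ess\,sup}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\WADD}{\mathrm{WADD}}
\newcommand{\CADD}{\mathrm{CADD}}

\begin{document}

\title{Lossless Privatization and Optimal Delays\\ in Sequential Change Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

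\begin{abstract}
Sequential change detection under differential privacy (DP) has been analyzed mainly for known pre- and post-change distributions. We determine the optimal delay, with its exact leading constant, when the distributions are unknown, the sampling is controlled, or the data are dependent. The tool is a recursive procedure, DP-SEG, that turns any family of segment statistics of sensitivity $\epsilon$ into an $\epsilon$-DP stopping time. It loses nothing in $\epsilon$, needs no monotonicity, and raises the threshold by only $O(\log\log\gamma)$ at average run length $\gamma$. For every weakly compact pre-change class, one such procedure detects every post-change distribution $Q$ outside the class with delay $(1+o(1))\log\gamma/D(Q)$, where $D$ is an infimal convolution of Kullback--Leibler divergence and a transport distance. No $\epsilon$-DP procedure does better, even if it knows $Q$. The remainder is $O(\log\log\gamma)$ for parametric alternatives to a convex class. The optimal delay for known distributions remains attainable when neither is known, provided that many more than $\log\gamma$ samples precede the change. We also find the optimal constant for controlled sensing, for Markov data, where it involves Ornstein's $\bar d$-distance, and for $(\epsilon,\delta)$-DP with $\delta$ polynomially small in $\gamma$.
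\end{abstract}

\section{Introduction}

A sequential change detector watches a data stream and must react quickly when its distribution shifts, while rarely raising a false alarm. The classical theory gives a sharp answer. At average run length (ARL) $\gamma$, the best delay is asymptotically $\log\gamma$ divided by a Kullback--Leibler (KL) information number. The answer survives unknown parameters, temporal dependence and adaptive sampling \cite{lorden,lai,vfm}, and this breadth is what makes it useful.

When the stream consists of personal records, the alarm time itself can disclose them. Differential privacy \cite{dmns} limits this disclosure. Xie and Zhang \cite{xz} proposed a private CUSUM procedure for known distributions. If the log-likelihood ratio has range $\Delta$, their procedure is $\epsilon$-DP, and it matches the non-private delay to first order when $\epsilon\ge2\Delta$. They asked for the optimal delay under stronger privacy. They also listed unknown post-change distributions, controlled sensing and network data as open directions.

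In this article we develop a first-order theory that covers these problems. The obstacle is the privatization of the stopping rule. Changing one observation moves all later CUSUM values in the same direction, and \cite{xz} exploits this monotonicity. Statistics for composite models lack it. The standard tools then double the noise or the privacy parameter \cite{lsl,lt,cohen}, which destroys the leading constant. We construct a stopping rule without this loss.

Our contributions are as follows. First, we prove that DP-SEG privatizes any family of segment statistics at exactly their sensitivity, with nonasymptotic false-alarm and delay bounds (Theorems \ref{thm:dp}--\ref{thm:delay}). As a consequence, countably many private detectors can be restarted at every time and merged with no increase in $\epsilon$ (Corollary \ref{cor:lorden}). Second, we prove a lower bound and attain it for all post-change distributions at once, for any weakly compact pre-change class (Theorems \ref{thm:lower} and \ref{thm:comp}). The case of two known distributions answers the question in \cite{xz}. Third, we attain the same delay knowing neither distribution (Theorem \ref{thm:free}). Fourth, we find the optimal constant under controlled sensing, temporal dependence and approximate privacy (Theorems \ref{thm:control}--\ref{thm:approx}). None of these results needs a bounded likelihood ratio.

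Section \ref{sec:setup} states the problem. Section \ref{sec:proc} presents DP-SEG. Section \ref{sec:unknown} treats unknown distributions, and Section \ref{sec:ext} the three further models. The proofs are in the appendices.

\subsection{Related Work}

The minimax formulation is due to Lorden \cite{lorden} and Pollak \cite{pollak}. Lai \cite{lai} developed information bounds and window-limited rules for general stochastic systems, and we use both ideas. Non-private results for nonparametric classes appear in \cite{srr,rr}, for two unknown distributions in \cite{br}, and for controlled sensing in \cite{vfm}.

Private change-point detection began with Cummings et al.\ \cite{cummings}. Later work covers unknown distributions \cite{cklz}, ARL and delay bounds \cite{xz}, multiple streams \cite{zxz}, and the local model \cite{by}. To our knowledge, the central-model papers do not identify the optimal constant for any of the composite models considered here.

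For two simple hypotheses, Canonne et al.\ \cite{canonne} showed that clipped likelihood ratios are optimal up to constant factors. Azize et al.\ \cite{azize} found that a combination of KL divergence and total variation governs private Bernoulli bandits. Jacobsen et al.\ \cite{jacobsen} proved that it is the exact growth rate of private e-values for two simple hypotheses, and named composite hypotheses as a next step. The information number for i.i.d.\ data, and the coupling through an intermediate distribution in our lower bounds, come from these works. The dual formula for this number is a version of the one in \cite{dm,birrell}.

Private stopping is usually implemented by AboveThreshold \cite{dr,lsl,durfee}. Our rule is built instead from a sum over segmentations, of the kind used in product partition models \cite{bh}. We believe that the rule and its privacy analysis are new.

\section{Preliminaries and Problem Setup}\label{sec:setup}

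\subsection{Basics of Sequential Change Detection}

The observations $X_1,X_2,\ldots$ take values in a Polish space $\cX$ and generate the filtration $(\cF_t)$. Unless stated otherwise they are independent, with law $P$ up to an unknown time $\tau\ge0$ and law $Q$ afterwards. The law $P$ belongs to a known class $\cP$. We write $\Pro_\tau,\Exp_\tau$ for this model and $\Pro_\infty,\Exp_\infty$ when there is no change. A procedure is a randomized stopping time $T$ with values in $\{1,2,\ldots,\infty\}$. We write $\Pro(\cdot\mid x)$ for probability over its internal randomness on a fixed input $x$. Throughout, $L=\log\gamma$, and limits are taken as $\gamma\to\infty$ with the model and $\epsilon$ fixed.

The ARL constraint is $\Exp_\infty T\ge\gamma$ for every $P\in\cP$. Our procedures satisfy the stronger condition
\begin{equation}\label{eq:fa}
\Pro_\infty(T=t\mid T\ge t)\le1/\gamma\qquad(t\ge1).
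\end{equation}
This implies both the ARL constraint and the fixed-horizon bound advocated in \cite{ramdas},
\begin{equation}\label{eq:fhi}
\Pro_\infty(T\le n)\le n/\gamma\qquad(n\ge1).
\end{equation}
Delay is measured by the criteria of Lorden and Pollak,
\begin{align*}
\WADD(T)&=\sup_{\tau\ge0}\essup\Exp_\tau[T-\tau\mid\cF_\tau,\,T>\tau],\\
\CADD(T)&=\sup_{\tau\ge0}\Exp_\tau[T-\tau\mid T>\tau].
\end{align*}
Clearly $\CADD\le\WADD$. Our lower bounds concern the smaller quantity.

\begin{remark}
The criterion in \cite{xz} uses $(T-\tau)^+$ and does not condition on $T>\tau$. It is at most our $\WADD$, so our upper bounds apply to it. For lower bounds the conditioning is necessary. A rule could stop at time 1 with probability $1-p$ and otherwise run a detector with ARL $\gamma/p$. Its unconditioned delay is $1+O(p\log(\gamma/p))$, which tends to 1 as $p\to0$.
\end{remark}

\subsection{Differentially Private Detection}

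Let $\rho$ be a bounded metric on $\cX$ that is an increasing pointwise limit of continuous pseudometrics. For sequences put $\rho(x,x')=\sum_i\rho(x_i,x_i')$.

\begin{definition}[$\epsilon$-DP]
A procedure $T$ is $\epsilon$-DP if, for all $n$ and $x,x'\in\cX^n$,
\begin{equation}\label{eq:dp}
\Pro(T=n\mid x)\le e^{\epsilon\rho(x,x')}\,\Pro(T=n\mid x').
\end{equation}
\end{definition}

The discrete metric gives the definition in \cite{xz}. The Hamming metric on a product space gives the multi-stream definition in \cite{zxz}. When each observation is a graph on a fixed vertex set, the edge and node distances give edge and node privacy for each snapshot.

\subsection{The Private Information Number}

Let $W(M,Q)$ be the least value of $\Exp\rho(X,Y)$ over couplings of $X\sim Q$ and $Y\sim M$. For the discrete metric it is the total variation distance $\TV$. Define
\begin{align}
d(Q,P)&=\inf_M\{\KL(M\|P)+\epsilon W(M,Q)\},\label{eq:d}\\
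D(Q)&=\inf_{P\in\cP}d(Q,P).\notag
\end{align}
Let $\cG$ be the set of continuous functions with $|g(x)-g(y)|\le\epsilon\rho(x,y)$. Put $R=\epsilon\sup\rho$ and $Pg=\int g\,dP$.

\begin{lemma}[Duality]\label{lem:dual}
(i) $d(Q,P)=\sup_{g\in\cG}\{Qg-\log Pe^g\}$. If $\cP$ is weakly compact, then $D(Q)>0$ exactly when $Q\notin\cP$.

(ii) There are $g_1,g_2,\ldots\in\cG$ with values in $[0,R]$, depending only on $(\cX,\rho,\epsilon)$, such that for every $Q$ and every weakly compact $\cP$, as $J\to\infty$,
\[
D^{(J)}(Q):=\inf_{P\in\cP}\max_{j\le J}\{Qg_j-\log Pe^{g_j}\}\uparrow D(Q).
\]
\end{lemma}

\section{Proposed DP-SEG Procedure}\label{sec:proc}

Fix a window length $w\ge2$ and assume $\gamma\ge8w$. Let $\cI$ be the set of integer intervals $I=[k,s]$ with $k\ge1$ and at most $w$ points. For each $I\in\cI$ we are given a real statistic $S_I=S_{k,s}$, a function of $X_k,\ldots,X_s$ only. We call the family \emph{$\epsilon$-sensitive} if $|S_I(x)-S_I(x')|\le\epsilon\rho(x,x')$ for all $I$. We call it \emph{valid} if $\Exp_\infty[e^{S_{k,s}}\mid\cF_{k-1}]\le1$ for all $[k,s]\in\cI$, under every pre-change law.

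Set
\[
\lambda=1-\frac1{4w},\qquad\theta=\frac1{32w^4},\qquad b=\log(3w\gamma),
\]
and define the link function
\[
\varphi(y)=\begin{cases}\theta e^y/(\theta+e^y),&e^y\le5\theta,\\[2pt]
\frac{5\theta}{6}\big(e^y/(5\theta)\big)^{1/6},&e^y>5\theta.\end{cases}
\]
It is continuously differentiable, and
\begin{equation}\label{eq:link}
\varphi(y)\le e^y,\qquad(\log\varphi)'=\max\{1/6,\ 1-\varphi/\theta\}.
\end{equation}
Give each interval the weight $f_I=\varphi(S_I-b)$. Starting from $Z_0=1$ and $V_0=0$, compute
\begin{equation}\label{eq:rec}
\begin{aligned}
V_t&=\lambda V_{t-1}+(1-\lambda)\sum_{k:[k,t]\in\cI}Z_{k-1}f_{[k,t]},\\
Z_t&=Z_{t-1}+V_t.
\end{aligned}
\end{equation}
Algorithm \ref{alg} stops at time $t$ with conditional probability $V_t/Z_t$. Therefore
\begin{equation}\label{eq:law}
\Pro(T>t\mid x)=\frac1{Z_t},\qquad q_t:=\Pro(T=t\mid x)=\frac{V_t}{Z_tZ_{t-1}}.
\end{equation}
Apart from evaluating the statistics, each step takes $O(w)$ operations.

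\begin{algorithm}[t]
\caption{DP-SEG Procedure}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Statistics $(S_I)$, window $w$, target ARL $\gamma$.
\STATE Initialize $Z_0\leftarrow1$, $V_0\leftarrow0$.
\FOR{$t=1,2,\ldots$}
\STATE Observe $X_t$ and compute $f_{[k,t]}$ for all $[k,t]\in\cI$.
\STATE Update $V_t$ and $Z_t$ by \eqref{eq:rec}.
\STATE With probability $V_t/Z_t$, stop and output $T=t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[DP Guarantee]\label{thm:dp}
If the statistics are $\epsilon$-sensitive, DP-SEG is $\epsilon$-DP. The inequality \eqref{eq:dp} also holds for the events $\{T>n\}$ and $\{T=\infty\}$.
\end{theorem}

The quantities $Z_t$ and $V_t$ are sums of products of weights over disjoint intervals, so an observation enters each product at most once. This alone gives $3\epsilon$-DP, with one $\epsilon$ for each factor of $q_t$. The link function removes the factor 3. If all intervals through an observation have tiny weight, the denominator of $q_t$ barely depends on that observation. If one has appreciable weight, the memory term $\lambda V_{t-1}$ keeps it influential at all later times. The slope in \eqref{eq:link} then drops enough to pay for the denominator.

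\begin{theorem}[False Alarms]\label{thm:fa}
If the statistics are valid, DP-SEG satisfies \eqref{eq:fa}. More generally, \eqref{eq:fa} holds for any nonnegative adapted weights with $\Exp_\infty[f_{[k,s]}\mid\cF_{k-1}]\le e^{-b}$.
\end{theorem}

\begin{theorem}[Delay]\label{thm:delay}
Let $B=L+27\log w+31$. For every input $x$ and every $[k,s]\in\cI$,
\begin{equation}\label{eq:path}
\Pro(T>s\mid T\ge k,\,x)\le\xi_{k,s}:=e^{-(S_{k,s}-B)^+/6}.
\end{equation}
Suppose that for all $\tau$ and $k>\tau$ there is a stopping time $s(k)\in[k,k+w-1]$ of the data with
\begin{align*}
\Exp_\tau[s(k)-k+1\mid\cF_{k-1}]&\le m,\\
\Exp_\tau[\xi_{k,s(k)}\mid\cF_{k-1}]&\le p<1.
\end{align*}
Then $\WADD(T)\le m/(1-p)$.
\end{theorem}

With $w=\lceil L^2\rceil$, DP-SEG thus stops soon after some $S_I$ exceeds $L+O(\log L)$, as a non-private scan would.

Lorden \cite{lorden} built detectors by restarting a one-sided test at every time. The next result does this for countably many private rules, with no composition cost and no assumption on $\cP$.

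\begin{corollary}[Private Lorden Reduction]\label{cor:lorden}
Let $T_1,T_2,\ldots$ be $\epsilon$-DP stopping times such that, for every $P\in\cP$,
\[
\sum_j\Pro_\infty(T_j\le w)\le\alpha:=e^{-32}w^{-34}/\gamma.
\]
There is one $\epsilon$-DP procedure $T$ satisfying \eqref{eq:fa} for every $P\in\cP$ such that, for every $Q$ and every $j$ with $t_j:=\Exp_0T_j<w-2$,
\[
\WADD(T)\le\frac{t_j}{1-(t_j+2)/w}.
\]
\end{corollary}

\section{Optimal Detection with Unknown Distributions}\label{sec:unknown}

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix $P$, $Q$ and an integer $0\le\tau_0\le\gamma/2$. Every $\epsilon$-DP procedure with $\Exp_\infty T\ge\gamma>1$ satisfies
\[
\sup_{\tau\ge\tau_0}\Exp_\tau[T-\tau\mid T>\tau]\ge\frac{L-\log(2L)}{d(Q,P)+1/L}.
\]
\end{theorem}

To shorten later statements, say that a family of procedures \emph{attains the rate} $D$ if it is $\epsilon$-DP, satisfies \eqref{eq:fa} under every pre-change law, and has $\sup_P\WADD\le(1+o(1))L/D$. Say that $D$ \emph{cannot be exceeded} if every $\epsilon$-DP family meeting the ARL constraint has $\sup_P\CADD\ge(1-o(1))L/D$, even if it is designed for the true post-change law. By Theorem \ref{thm:lower}, the rate $D(Q)$ cannot be exceeded.

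\subsection{Composite Pre-Change Classes}

Given functions $g_1,\ldots,g_J\in\cG$, define
\begin{equation}\label{eq:G}
G(x_{1:n})=\inf_{P\in\cP}\max_{j\le J}\sum_{i=1}^n\big(g_j(x_i)-\log Pe^{g_j}\big)-\log J.
\end{equation}
Run DP-SEG with $S_{k,s}=G(X_{k:s})$ and $w=\lceil L^2\rceil$.

\begin{theorem}[Universal Optimality]\label{thm:comp}
Let $\cP$ be weakly compact.

(a) Use the first $J=w$ functions from Lemma \ref{lem:dual}. The resulting procedure attains the rate $D(Q)$ simultaneously for every $Q\notin\cP$.

(b) Suppose that $\cP$ is also convex. Let $\mathcal Q$ be a class that can be covered by $O(u^{-\kappa})$ $W$-balls of radius $u$ as $u\to0$, for some $\kappa\ge0$. There is a list $g_1,\ldots,g_J$ for which the procedure is $\epsilon$-DP, satisfies \eqref{eq:fa}, and has, for every $Q\in\mathcal Q\setminus\cP$,
\[
\sup_{P\in\cP}\WADD(T)=\frac{\log\gamma}{D(Q)}+O(\log\log\gamma).
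\]
Every $\epsilon$-DP procedure meeting the ARL constraint has $\sup_P\CADD\ge\log\gamma/D(Q)-O(\log\log\gamma)$.
\end{theorem}

Part (a) covers, for instance, all distributions on $[0,1]$ with mean at most $1/2$, and Gaussian laws whose parameters lie in a compact set.

\begin{example}[The model of \cite{xz}]
Let $\rho$ be discrete and $\cP=\{P\}$, and let $\ell=\log(dQ/dP)$ have range $\Delta$. The optimal delay is $L/d(Q,P)+O(\log L)$. Taking $g=\min\{1,\epsilon/\Delta\}\ell$ in \eqref{eq:weak} below gives
\[
d(Q,P)\ge\min\{1,\epsilon/\Delta\}\,\KL(Q\|P).
\]
The rate guaranteed in \cite{xz} has $\epsilon/(2\Delta)$ in place of $\epsilon/\Delta$. That guarantee is therefore suboptimal for all $\epsilon<2\Delta$, by a factor of at least 2 when $\epsilon\le\Delta$. Part (b) also applies to a Gaussian mean shift of unknown sign and size in a bounded range. It gives pure DP there, although $\ell$ is unbounded.
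\end{example}

\begin{example}[Multiple streams]
Let $P=\prod_kP_k$ and $Q=\prod_kQ_k$, with the Hamming metric. Product couplings in \eqref{eq:d} and additive functions in Lemma \ref{lem:dual} give $d(Q,P)=\sum_kd(Q_k,P_k)$. In the model of \cite{zxz}, an unknown subset of streams changes to known laws, so $\mathcal Q$ is finite. The optimal delay is $L/\sum_kd(Q_k,P_k)+O(\log L)$. Part (a) attains the leading term when the new laws are unknown as well.
\end{example}

\subsection{Both Distributions Unknown}

If nothing is known about $P$, a change at time 0 is invisible, so some pre-change data are needed. Slightly more than one detection delay's worth suffices.

\begin{theorem}[Distribution-Free Optimality]\label{thm:free}
Let $r=r_\gamma$ be integers with $r/L\to\infty$ and $r\le L^2$. There is an $\epsilon$-DP procedure, depending only on $(\cX,\rho,\epsilon,\gamma,r)$, that satisfies \eqref{eq:fa} under every i.i.d.\ law and has, for all $P\ne Q$,
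\[
\sup_{\tau\ge r}\Exp_\tau[T-\tau\mid T>\tau]=(1+o(1))\frac{\log\gamma}{d(Q,P)}.
\]
\end{theorem}

By Theorem \ref{thm:lower} with $\tau_0=r$, a private procedure that knows both $P$ and $Q$ cannot improve on this.

\section{Controlled Sensing, Dependence, and Approximate Privacy}\label{sec:ext}

\subsection{Controlled Sensing}

There are $K$ sensors. At time $t$ the procedure chooses a sensor $A_t$ and reads only that one. The reading has law $P_{A_t}$ up to time $\tau$ and $Q_{A_t}$ afterwards. Each $P_a$ ranges over its own weakly compact class $\cP_a$, and unaffected sensors have $Q_a=P_a$. The choices are public. We therefore require \eqref{eq:dp} for every event $\{A_{1:n}=a_{1:n},\,T=n\}$, where $x_t$ is the answer to the $t$-th request. The filtration now includes the choices.

\begin{theorem}[Controlled Sensing]\label{thm:control}
Let $D^*=\max_a\inf_{P_a\in\cP_a}d(Q_a,P_a)$. One procedure attains the rate $D^*$ for every $(Q_1,\ldots,Q_K)$ with $D^*>0$, and this rate cannot be exceeded.
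\end{theorem}

\subsection{Dependent Data}

Let $\cX$ be finite, and let $\cP$ be a compact set of transition matrices with positive entries. Before the change, the data form a Markov chain with matrix $P\in\cP$ and an arbitrary initial state. The post-change behavior is described by a stationary ergodic law $\mathbb Q$ and a constant $C$. We assume that for all $t\ge\tau$, the conditional law of $(X_{t+1},X_{t+2},\ldots)$ given $\cF_t$ is at most $C\mathbb Q$. Irreducible Markov chains satisfy this, as do hidden Markov models with a finite irreducible hidden chain.

For a stationary law $\mathbb M$ with entropy rate $H(\mathbb M)$, the KL rate is
\[
h(\mathbb M\|P)=-H(\mathbb M)-\Exp_{\mathbb M}\log P(Y_1\mid Y_0).
\]
Let $\bar\rho(\mathbb M,\mathbb Q)$ be the least value of $\Exp\rho(X_0,Y_0)$ over stationary couplings. For the discrete metric this is Ornstein's $\bar d$-distance \cite{gray}. Define
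\[
\bar D(\mathbb Q)=\inf_{P\in\cP}\inf_{\mathbb M}\{h(\mathbb M\|P)+\epsilon\bar\rho(\mathbb M,\mathbb Q)\}.
\]

\begin{theorem}[Dependent Data]\label{thm:markov}
One procedure attains the rate $\bar D(\mathbb Q)$ for every such post-change model with $\bar D(\mathbb Q)>0$, and this rate cannot be exceeded.
\end{theorem}

\subsection{Approximate Privacy}

Return to independent data, with $\rho$ discrete and $\cP$ weakly compact. We use the standard definition of $(\epsilon,\delta)$-DP: for all $E\subseteq\{1,2,\ldots,\infty\}$ and all inputs differing in one entry,
\[
\Pro(T\in E\mid x)\le e^\epsilon\Pro(T\in E\mid x')+\delta.
\]
This differs from the relaxation in \cite{xz}, which averages over the differing entry. For $\beta>0$ define
\begin{multline*}
D_\beta(Q)=\inf_{P\in\cP}\inf_M\max\Big\{\KL(M\|P)+\epsilon\TV(M,Q),\\
\frac\epsilon\beta\TV(M,Q)\Big\}.
\end{multline*}

\begin{theorem}[Approximate Privacy]\label{thm:approx}
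Let $\delta=\gamma^{-\beta}$. One $(\epsilon,\delta)$-DP procedure satisfies \eqref{eq:fa} and has $\sup_P\WADD\le(1+o(1))L/D_\beta(Q)$ for every $Q\notin\cP$. Every $(\epsilon,\delta)$-DP procedure satisfying \eqref{eq:fhi} for all $P\in\cP$ has $\Exp_0T\ge(1-o(1))L/D_\beta(Q)$.
\end{theorem}

For $\beta\ge1$ we have $D_\beta=D$, so allowing $\delta\le1/\gamma$ gains nothing to first order. As $\beta\downarrow0$, lower semicontinuity of KL divergence shows that $D_\beta(Q)$ increases to the non-private rate $\inf_P\KL(Q\|P)$. The lower bound assumes \eqref{eq:fhi}. Under the ARL constraint alone, a rule could stop at once with probability $1-\delta$ and ignore privacy otherwise.

\section{Conclusion}

In each pure-DP model considered here, the first-order effect of privacy is to replace the KL information by its infimal convolution with $\epsilon$ times a transport distance. Unknown distributions and public sensing decisions add no further first-order cost. All the upper bounds come from one privatization procedure.

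The constants in Theorem \ref{thm:delay} are not optimized and are large at moderate $\gamma$, and we report no simulations. The statistic used for dependent data is not computationally efficient. We have also not determined the coefficient of $\log\log\gamma$ in Theorem \ref{thm:comp}(b).

\appendices

\section{Useful Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
(i) For any $M$ and any measurable $g$ that is $\epsilon$-Lipschitz for $\rho$, the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:weak}
Qg-\log Pe^g\le\KL(M\|P)+\epsilon W(M,Q).
\end{equation}
For the reverse inequality, let $\rho_m\uparrow\rho$ be continuous pseudometrics. By Kantorovich--Rubinstein duality \cite[Ch.~5]{villani}, the transport cost for $\rho_m$ is the supremum of $Qg-Mg$ over the functions that are 1-Lipschitz for $\rho_m$. These functions are continuous. The couplings form a weakly compact set, so these costs increase to $W(M,Q)$. Hence $\epsilon W(M,Q)=\sup_{g\in\cG}(Qg-Mg)$.

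We use Fan's minimax theorem \cite{fan}. It permits exchanging a minimum and a supremum when the function is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in the other variable. The set $\mathcal K=\{M:\KL(M\|P)\le R\}$ is convex and weakly compact, and $\KL(\cdot\|P)$ is convex and lower semicontinuous. Thus
\[
d(Q,P)\le\sup_{g\in\cG}\min_{M\in\mathcal K}\{\KL(M\|P)+Qg-Mg\}.
\]
The law $dM=e^gdP/Pe^g$ lies in $\mathcal K$ and gives the value $Qg-\log Pe^g$. This proves the formula.

The formula makes $d(Q,\cdot)$ lower semicontinuous, so its infimum over a compact class is attained. If $d(Q,P)=0$, replace $g$ by $ug$ and let $u\downarrow0$ to get $Qg\le Pg$ for all $g\in\cG$. Then $W(P,Q)=0$, so $P=Q$.

(ii) The maps $(Q,P)\mapsto Qg-\log Pe^g$ are continuous on a separable metrizable space. For each rational $c$, the union of the open sets on which they exceed $c$ is the union of countably many of them. Hence countably many $g$ give the same supremum everywhere. Adding constants puts their values in $[0,R]$. If $c<D(Q)$, the compact sets
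\[
\{P\in\cP:\max_{j\le J}(Qg_j-\log Pe^{g_j})\le c\}
\]
decrease to the empty set, so one of them is empty.
\end{proof}

In the next two lemmas the weights in \eqref{eq:rec} are arbitrary nonnegative numbers, and $\partial_I=\partial/\partial f_I$.

\begin{lemma}[Segmentations]\label{lem:seg}
The quantities $Z_t$ and $V_t$ are polynomials in the weights with nonnegative coefficients. Each monomial is a product of weights of pairwise disjoint intervals in $[1,t]$. For $I=[k,s]$ with $s\le t$,
\begin{equation}\label{eq:der}
\partial_IZ_t\le Z_t,\qquad\partial_IV_t\le V_t+(1-\lambda)\lambda^{t-s}Z_{k-1}.
\end{equation}
Moreover, $\sum_t|\partial_Iq_t|\le4$.
\end{lemma}

\begin{proof}
A \emph{block} is a pair $(I,j)$ with $I=[k,s]\in\cI$ and $j\ge0$. It occupies $[k,s+j]$ and has weight $(1-\lambda)\lambda^jf_I$. A \emph{configuration} is a set of blocks occupying disjoint sets, and its weight is the product of their weights. Unrolling \eqref{eq:rec} gives
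\begin{equation}\label{eq:unroll}
V_t=\sum_{[k,s]\in\cI,\ s\le t}(1-\lambda)\lambda^{t-s}f_{[k,s]}Z_{k-1}.
\end{equation}
By induction, $Z_t$ is the total weight of the configurations in $[1,t]$, and $V_t$ is the total weight of those with a block ending at $t$.

Deleting a fixed block $(I,j)$ is an injective map between configurations, and $\sum_j(1-\lambda)\lambda^j=1$. This gives the first inequality. If $s+j<t$, the deletion preserves the block ending at $t$, so these terms contribute at most $V_t$ to $\partial_IV_t$. The term $j=t-s$ contributes $(1-\lambda)\lambda^{t-s}Z_{k-1}$.

Finally, \eqref{eq:law} and \eqref{eq:der} give $|\partial_Iq_t|\le3q_t+(1-\lambda)\lambda^{t-s}$ for $t\ge s$, and $\partial_Iq_t=0$ for $t<s$. Summing over $t$ gives the last claim.
\end{proof}

\begin{lemma}[Gradient Bound]\label{lem:grad}
Fix $i\le t$, and let $\cJ$ be the set of intervals $I\in\cI$ with $i\in I\subseteq[1,t]$. Let $f_I=\varphi(y_I)$ for $I\in\cJ$, and fix all other weights. Then
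\[
\sum_{I\in\cJ}\Big|\frac{\partial\log q_t}{\partial y_I}\Big|\le1,\qquad
\sum_{I\in\cJ}\Big|\frac{\partial\log Z_t}{\partial y_I}\Big|\le1.
\]
\end{lemma}

\begin{proof}
Put $N=w^2$, so that $|\cJ|\le N$ and $\theta=1/(32N^2)$. Define
\[
\sigma_I=\max\{\tfrac16,1-\tfrac{f_I}\theta\},\quad
v_I=\frac{f_I\partial_IV_t}{V_t},\quad z_I=\frac{f_I\partial_IZ_t}{Z_t}.
\]
Define $z_I'$ like $z_I$, with $t-1$ in place of $t$. Each monomial contains at most one weight from $\cJ$. Hence each of $\sum v_I$, $\sum z_I$ and $\sum z_I'$ is at most 1, where all sums are over $\cJ$. Since $\sigma_I\le1$, this proves the second claim. By \eqref{eq:link} and \eqref{eq:law}, the first claim follows from
\begin{equation}\label{eq:goal}
\sum\sigma_I(v_I+z_I+z_I')\le1.
\end{equation}
Let $[k^*,s^*]\in\cJ$ have the largest weight $f^*$, and put $\bar f=\min\{f^*,1\}$.

\emph{Step 1: the denominator.} By \eqref{eq:der}, $z_I\le f_I$. Together with $\sum z_I\le1$, this gives $\sum\sigma_Iz_I\le N\bar f$. Since $\sigma_I=1/6$ whenever $f_I\ge\theta$, we also have $\sum\sigma_Iz_I\le1/6+N\theta\le5/24$. The same bounds hold for $z_I'$, so
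\begin{equation}\label{eq:step1}
\sum\sigma_I(z_I+z_I')\le\min\{2N\bar f,\ 5/12\}.
\end{equation}

\emph{Step 2: small weights have little influence on $V_t$.} Let $I=[k,s]\in\cJ$. We have
\[
Z_{k-1}\le Z_{i-1}=Z_{k^*-1}+\sum_{u=k^*}^{i-1}V_u.
\]
By \eqref{eq:unroll}, $V_t\ge(1-\lambda)\lambda^{t-s^*}f^*Z_{k^*-1}$. By \eqref{eq:rec}, $V_t\ge\lambda^{t-u}V_u$ for $u\le t$. Therefore
\begin{align*}
\frac{(1-\lambda)\lambda^{t-s}Z_{k-1}}{V_t}
&\le\frac{\lambda^{s^*-s}}{f^*}+(1-\lambda)\sum_{u=k^*}^{i-1}\lambda^{u-s}\\
&\le\frac2{f^*}+\frac12.
\end{align*}
Here we used that the exponents are at least $-2w$, that $\lambda^{2w}\ge1/2$, and that the sum has fewer than $w$ terms. Now \eqref{eq:der} gives $v_I\le4f_I/\bar f$.

\emph{Step 3: the numerator.} Call $I$ light if $f_I\le\bar f/(8N)$. By Step 2, the sum $v$ of $v_I$ over light intervals is at most $1/2$. Every other interval has $\sigma_I\le1-c$, where
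\[
c=\min\{5/6,\ \bar f/(8N\theta)\}=\min\{5/6,\ 4N\bar f\}.
\]
Hence
\begin{align*}
\sum\sigma_Iv_I&\le v+(1-c)(1-v)\le1-c/2\\
&=1-\min\{2N\bar f,\ 5/12\}.
\end{align*}
Adding \eqref{eq:step1} proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}[A Quiet Starting Time]\label{lem:quiet}
If $\Exp_\infty T\ge\gamma>1$ and $0\le\tau_0\le\gamma/2$, then some $\tau\ge\tau_0$ has $\Pro_\infty(T>\tau)>0$ and
\[
\Exp_\infty[e^{-(T-\tau)/L}\mid T>\tau]\le2L/\gamma.
\]
\end{lemma}

\begin{proof}
We have $\sum_{\tau\ge0}\Exp_\infty[e^{-(T-\tau)/L};T>\tau]\le\sum_{j\ge1}e^{-j/L}\le L$. On the other hand, $\sum_{\tau\ge\tau_0}\Pro_\infty(T>\tau)\ge\gamma-\tau_0\ge\gamma/2$. Compare the two sums term by term.
\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
It suffices to treat inputs that differ in one position $i$. The values $y_I=S_I-b$ then differ only for $I\ni i$, each by at most $\epsilon\rho(x_i,x_i')$. Integrate Lemma \ref{lem:grad} along the line segment between the two arrays $(y_I)$. This shows that $\log q_t$ and $\log Z_t$ change by at most $\epsilon\rho(x_i,x_i')$ for $t\ge i$. They do not change for $t<i$. The claim for $\{T=\infty\}$ follows by letting $t\to\infty$.
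\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fa}]
By \eqref{eq:link}, validity implies the stated condition on the weights. Let $u_t=\Pro_\infty(T>t)=\Exp_\infty[1/Z_t]$. For $k\le t$ we have $Z_{k-1}/(Z_tZ_{t-1})\le1/Z_{k-1}$. So \eqref{eq:law} and \eqref{eq:unroll} give
\[
u_{t-1}-u_t\le e^{-b}\sum_{[k,s]\in\cI,\ s\le t}(1-\lambda)\lambda^{t-s}u_{k-1}.
\]
Assume inductively that \eqref{eq:fa} holds before time $t$, and put $\mu=1/(1-1/\gamma)$. Then $u_{k-1}\le\mu^{t-s+w}u_{t-1}$ for each term. Since $\gamma\ge8w$, we have $\mu^w\le8/7$ and $1-\lambda\mu\ge(1-\lambda)/2$. At most $w$ intervals end at each $s$, so
\[
u_{t-1}-u_t\le we^{-b}\mu^w\frac{1-\lambda}{1-\lambda\mu}u_{t-1}\le3we^{-b}u_{t-1}=\frac{u_{t-1}}\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
The left side of \eqref{eq:path} equals $Z_{k-1}/Z_s$. By \eqref{eq:unroll} it is at most $\min\{1,4w/f_{[k,s]}\}$. Since $\varphi(\log\theta)=\theta/2$ and $(\log\varphi)'\ge1/6$, we have $\varphi(y)\ge\theta^{5/6}e^{y/6}/2$ for $y\ge\log\theta$. Thus, if $S_{k,s}\ge B$,
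\[
4w/f_{[k,s]}\le8w\theta^{-5/6}e^{-(S_{k,s}-b)/6}.
\]
This is at most $\xi_{k,s}$, because
\[
b+6\log(8w\theta^{-5/6})=L+27\log w+\log(3\cdot2^{43})\le B.
\]

For the second claim, set $k_1=\tau+1$ and $k_{l+1}=s(k_l)+1$. Then
\[
(T-\tau)^+\le\sum_{l\ge1}(k_{l+1}-k_l)\mathbf 1\{T\ge k_l\}.
\]
Given the data and $T>\tau$, the event $\{T\ge k_l\}$ has probability at most $\prod_{j<l}\xi_{k_j,s(k_j)}$. Given $\cF_\tau$, the event $\{T>\tau\}$ is independent of the future data. Successive conditioning bounds the expectation of the $l$-th term by $mp^{l-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lorden}]
For a segment $x$ of length $n\le w$, let
\[
S(x)=\log\Big(\frac12+\frac1{2\alpha}\sum_j\Pro(T_j\le n\mid x)\Big).
\]
The sum has mean at most $\alpha$ under every $P\in\cP$. By \eqref{eq:dp} it changes by a factor of at most $e^{\epsilon\rho(x,x')}$, so it is finite everywhere. The statistics are therefore valid and $\epsilon$-sensitive.

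On post-change data, let $\nu$ be the first $n$ with $\Pro(T_j\le n\mid X_{1:n})\ge1/w$. Then $\Exp[T_j\mid X]\ge(1-1/w)\nu$, so $\Exp\nu\le m:=t_j/(1-1/w)$. If $\nu\le w$, then $S(X_{1:\nu})\ge\log(1/(2\alpha w))\ge B+6\log w$. Apply Theorem \ref{thm:delay} to segments of length $\min\{\nu,w\}$. By Markov's inequality we may take $p=(1+m)/w$. Finally,
\[
\frac m{1-p}=\frac{t_j}{(1-1/w)^2-t_j/w}\le\frac{t_j}{1-(t_j+2)/w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We prove the bound in the controlled model, with $d^*=\max_ad(Q_a,P_a)$ in place of $d(Q,P)$. The theorem is the case $K=1$. Take $\tau$ from Lemma \ref{lem:quiet}. We may assume that $m:=\Exp_\tau[T-\tau\mid T>\tau]$ is finite.

Fix $\eta>0$. For each $a$, choose $M_a$ and a coupling $\pi_a$ of $Q_a$ and $M_a$ with $\KL(M_a\|P_a)+\epsilon\int\rho\,d\pi_a\le d^*+\eta$. Under $\Pro_\tau$, generate each post-change reading together with a hidden partner, $(X_i,Y_i)\sim\pi_{A_i}$. Put
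\[
\zeta_i=\epsilon\rho(X_i,Y_i)+\log\frac{dM_{A_i}}{dP_{A_i}}(Y_i).
\]
Given the past and $A_i$, this variable has mean at most $d^*+\eta$ and bounded absolute mean.

Fix $n>\tau$ and $a_{1:n}$, and let $E=\{A_{1:n}=a_{1:n},T=n\}$. Then $\Pro_\infty(E)$ is the integral of $\Pro(E\mid x_{1:\tau},y_{\tau+1:n})$ against $\prod_iP_{a_i}$. Change the law of $y_i$ from $P_{a_i}$ to $M_{a_i}$, and then replace $y_i$ by $x_i$ using privacy. This gives
\[
\Pro_\infty(E)\ge\Exp_\tau\big[e^{-(\zeta_{\tau+1}+\cdots+\zeta_n)};E\big].
\]
Multiply by $e^{-(n-\tau)/L}$, sum over $n$ and $a_{1:n}$, and divide by $\Pro_\infty(T>\tau)=\Pro_\tau(T>\tau)$. Jensen's inequality and Wald's identity yield
\begin{align*}
\frac{2L}\gamma&\ge\Exp_\tau\Big[\exp\Big(-\sum_{i=\tau+1}^T(\zeta_i+1/L)\Big)\,\Big|\,T>\tau\Big]\\
&\ge\exp\{-(d^*+\eta+1/L)m\}.
\end{align*}
Take logarithms and let $\eta\downarrow0$.
\end{proof}

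\begin{proof}[Proof of Theorem \ref{thm:comp}]
Infima and maxima preserve sensitivity, so $G$ is $\epsilon$-sensitive. Under any $P\in\cP$, the variable $e^G$ is at most the average of $J$ products of mean one. Thus the statistics are valid, and Theorems \ref{thm:dp} and \ref{thm:fa} apply.

(a) For an i.i.d.\ sample from $Q$, $G$ differs from $nD^{(w)}(Q)$ by at most $\log w+\max_{j\le w}|\sum_i(g_j(X_i)-Qg_j)|$. The sub-Gaussian maximal inequality gives
\begin{equation}\label{eq:conc}
\Exp\big|G(X_{1:n})-nD^{(w)}(Q)\big|\le R\sqrt{n\log(2w)}+\log w.
\end{equation}
Fix $\eta>0$ and take $n=\lceil(1+\eta)L/D(Q)\rceil$, which is at most $w$ for large $\gamma$. Since $D^{(w)}(Q)\to D(Q)$ and $B=L+O(\log L)$, we have $G(X_{1:n})-B\to\infty$ in probability. Theorem \ref{thm:delay} applies with $m=n$ and $p=o(1)$, uniformly in $P$. Let $\eta\downarrow0$.

(b) The function $Qg-\log Pe^g$ is convex and continuous in $P$ and concave in $g$. By the minimax theorem,
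\[
D(Q)=\sup\Big\{Qg:\ g\in\cG,\ \sup_{P\in\cP}Pe^g=1\Big\}.
\]
In particular, $D$ is $\epsilon$-Lipschitz for $W$. Cover $\mathcal Q$ by $J=O(L^\kappa)$ balls of radius $1/L$. For each center choose a function $g_j$ within $1/L$ of this supremum. Every $Q\in\mathcal Q$ then has an index $j$ with $Qg_j\ge D(Q)-(1+2\epsilon)/L$.

The normalization gives $g_j\le R$ and $G(X_{1:n})\ge\sum_ig_j(X_i)-\log J$. Let $\nu$ be the first time this lower bound reaches $B+6\log w$. By Wald's identity,
\[
\Exp\nu\le m:=\frac{B+6\log w+\log J+R}{Qg_j}=\frac L{D(Q)}+O(\log L).
\]
Apply Theorem \ref{thm:delay} to segments of length $\min\{\nu,w\}$, with $p=(1+m)/w=O(1/L)$. This gives the upper bound. The lower bound is Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\bar n=\lceil\sqrt{rL}\rceil$ and $w=r+\bar n$. Then $\bar n/L\to\infty$, $\bar n/r\to0$ and $B=L+O(\log L)$. Put $S_I=0$ if $|I|\le r$. For $I=[k,s]$ of length $r+n$ with $1\le n\le\bar n$, define
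\begin{align*}
U_j&=\sum_{i=k+r}^sg_j(X_i)-n\log\Big(\frac1{r+n}\sum_{i\in I}e^{g_j(X_i)}\Big),\\
S_I&=\frac{\max_{j\le w}U_j}{1+\bar ne^R/r}-\log w,
\end{align*}
where the $g_j$ come from Lemma \ref{lem:dual}.

\emph{Privacy.} Since $1\le e^{g_j}\le e^R$, changing $x_i$ to $x_i'$ moves the logarithm by at most $e^R\epsilon\rho(x_i,x_i')/r$. So $S_I$ is $\epsilon$-sensitive.

\emph{Validity.} Under an i.i.d.\ law, condition on the unordered observations in $I$. The last $n$ are a sample without replacement. The mean of $\prod_{i=k+r}^se^{g_j(X_i)}$ is then an elementary symmetric mean. By Maclaurin's inequality it is at most the $n$-th power of the arithmetic mean. Hence $\Exp e^{U_j}\le1$, and Jensen's inequality gives $\Exp e^{S_I}\le1$. Also $S_I$ is independent of $\cF_{k-1}$.

\emph{Delay.} Let $\tau\ge r$ and $1\le n\le\bar n$, and put $p_n=\Exp_\tau\xi_{\tau-r+1,\tau+n}$, which does not depend on $\tau$. By \eqref{eq:path} and independence, $\Pro_\tau(T>\tau+n)\le p_n\Pro_\infty(T>\tau-r)$. By \eqref{eq:fa}, $\Pro_\infty(T>\tau)\ge\Pro_\infty(T>\tau-r)/2$. Thus
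\[
\Pro_\tau(T>\tau+n\mid T>\tau)\le2p_n.
\]
Fix $j$ with $\mu:=Qg_j-\log Pe^{g_j}>0$, and fix $0<\eta<\mu/3$. The average inside the logarithm exceeds the average over the first $r$ observations by at most $\bar ne^R/r=o(1)$. For large $\gamma$, Hoeffding's inequality therefore gives $\Pro_\tau(U_j<n(\mu-\eta))\le2e^{-cn}$, with $c>0$ independent of $n$ and $\gamma$. If $n\ge n_0:=\lceil L/(\mu-3\eta)\rceil$, the complementary event implies $S_I-B\ge\eta n$ for large $\gamma$. So $p_n\le3e^{-c'n}$ for $n_0\le n\le\bar n$, with $c'>0$.

For large $\gamma$, each one-point interval has weight $\varphi(-b)\ge e^{-b}/2$. Hence $V_t/Z_{t-1}\ge1/(24w^2\gamma)$ on every input, and the expected remaining time is always at most $1+24w^2\gamma$. The conditional delay is therefore at most
\[
n_0+\sum_{n\ge n_0}6e^{-c'n}+6e^{-c'\bar n}(1+24w^2\gamma)=n_0+o(1).
\]
Let $\eta\downarrow0$, and choose $j$ so that $\mu$ approaches $d(Q,P)$. Theorem \ref{thm:lower} gives the matching lower bound.
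\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
The proof of Theorem \ref{thm:lower} gives the lower bound, since the $P_a$ can be chosen separately to approach their infima.

For the upper bound let $w=\lceil L^2\rceil$ and $l=\lceil L^{1/4}\rceil$. Let $G_a$ be the statistic of Theorem \ref{thm:comp}(a) for the class $\cP_a$, and let $D_a=\inf_{P_a\in\cP_a}d(Q_a,P_a)$. Divide time into rounds of length $l^2$. Each round begins with $l$ \emph{exploration} readings of every sensor. Evaluate $G_a$ on those of sensor $a$, and add independent Laplace noise of scale 1. Read the sensor with the largest noisy value for the rest of the round, and call these the \emph{test} readings. Run DP-SEG with
\[
S_I=\sum_aG_a(\text{test readings of sensor $a$ in }I).
\]

\emph{Privacy.} The probability $\Pro(A_{1:n}=a_{1:n},T=n\mid x)$ is a product of two factors. The first is the probability of the choices. It depends only on exploration readings, each used in one Laplace mechanism. The second is $q_n$. For fixed choices it depends only on test readings, and Theorem \ref{thm:dp} applies to it. Each entry of $x$ affects only one factor, so \eqref{eq:dp} holds.

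\emph{False alarms.} Generate the choices for all times, regardless of stopping. Condition on all exploration readings and Laplace variables. The test readings are then independent with laws $P_{A_t}$, so the statistics are valid. Theorem \ref{thm:fa} gives $\Pro_\infty(T=t)\le\Pro_\infty(T\ge t)/\gamma$ conditionally, and hence unconditionally.

\emph{Delay.} By \eqref{eq:conc}, in a post-change round the noisy value divided by $l$ converges in probability to $D_a$. The round thus selects a sensor with $D_a=D^*$ with probability $1-o(1)$. Consider a post-change interval $I$ of length $n=\lceil(1+\eta)L/D^*\rceil$. Incomplete rounds, exploration readings and readings of inferior sensors occupy $o(n)$ of its slots in expectation, uniformly over the past. Apply \eqref{eq:conc} to the test readings, conditionally on the choices. This gives $S_I/n\to D^*$ in probability, again uniformly over the past. Theorem \ref{thm:delay} applies with $m=n$ and $p=o(1)$. Let $\eta\downarrow0$.
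\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
\emph{Upper bound.} Let $U$ be a mixture, with positive weights, of the Krichevsky--Trofimov Markov distributions of all orders \cite{kt}. For each $j$ there is a constant $c_j$ such that, for $n>j$ and $y\in\cX^n$,
\[
\log U(y)\ge-n\hat H_j(y)-c_j\log(n+1).
\]
Here $\hat H_j(y)$ is the empirical conditional entropy of a symbol given the preceding $j$ symbols. Let $\bar P(y)$ be the maximum of $\prod_iP(y_i\mid y_{i-1})$ over $P\in\cP$ and $y_0\in\cX$. Run DP-SEG with $w=\lceil L^2\rceil$ and the Lipschitz envelope
\[
S(x_{1:n})=\min_{y\in\cX^n}\Big\{\epsilon\rho(x_{1:n},y)+\log\frac{U(y)}{\bar P(y)}\Big\}.
\]
This statistic is $\epsilon$-sensitive by the triangle inequality. It is valid because $e^{S(x)}\le U(x)/\bar P(x)$.

We claim that $\liminf S(X_{1:n})/n\ge\bar D(\mathbb Q)$, $\mathbb Q$-almost surely. Fix $x$ whose block frequencies converge to those of $\mathbb Q$, and a subsequence realizing the lower limit. Let $y^{(n)}$ be minimizers, and let $P^{(n)}$ attain $\bar P(y^{(n)})$. Along a further subsequence, $P^{(n)}\to P\in\cP$, and all block frequencies of $(x_{1:n},y^{(n)})$ converge. The limits define a stationary coupling of $\mathbb Q$ with some $\mathbb M$. For each $j$, the lower limit is therefore at least
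\[
\epsilon\Exp\rho(X_0,Y_0)-H(Y_j\mid Y_{0:j-1})-\Exp\log P(Y_1\mid Y_0).
\]
Letting $j\to\infty$ proves the claim. Theorem \ref{thm:delay} now applies with $m=n=\lceil(1+\eta)L/\bar D\rceil$ and $p=C\,\Exp_{\mathbb Q}\xi_{1,n}=o(1)$.

\emph{Lower bound.} Fix $\eta\in(0,1)$. Choose $P\in\cP$ and a stationary coupling $(X,Y)$ of $\mathbb Q$ and $\mathbb M$ with
\[
h(\mathbb M\|P)+\epsilon\Exp\rho(X_0,Y_0)\le\bar D+\eta.
\]
We may take the coupling ergodic. Indeed, almost all its ergodic components have first marginal $\mathbb Q$, and the left side is the average of its values over the components, by the ergodic decomposition of the entropy rate \cite{gray}.

Let $n=\lfloor(1-\eta)L/(\bar D+2\eta)\rfloor$. By the ergodic theorem and the Shannon--McMillan--Breiman theorem, with probability $1-o(1)$,
\begin{equation}\label{eq:good}
e^{\epsilon\rho(X_{1:n},Y_{1:n})}\le\gamma^{1-\eta}\min_{y_0}\frac{P(Y_{1:n}\mid y_0)}{\mathbb M(Y_{1:n})}.
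\end{equation}
Take $\tau$ from Lemma \ref{lem:quiet}, so that $\Pro_\infty(T\le\tau+n\mid T>\tau)=O(L/\gamma)$. For $x\in\cX^\tau$ and $y\in\cX^n$, put $u(x,y)=\Pro(\tau<T\le\tau+n\mid x,y)$. This is at most $\Pro(T>\tau\mid x)$. Privacy and \eqref{eq:good} give
\begin{multline*}
\Exp_{\mathbb Q}u(x,X_{1:n})\le o(1)\,\Pro(T>\tau\mid x)\\
+\gamma^{1-\eta}\sum_yu(x,y)P(y\mid x_\tau),
\end{multline*}
uniformly in $x$ and $\tau$. Multiply by $C$, average over the pre-change data $x$, and divide by $\Pro_\infty(T>\tau)$. We obtain
\[
\Pro_\tau(T\le\tau+n\mid T>\tau)\le o(1)+O(L\gamma^{-\eta}).
\]
Thus $\CADD\ge(1-o(1))n$. Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
\emph{Duality.} Write the maximum defining $D_\beta$ as a maximum over convex combinations, with weight $u\in[0,1]$ on the first term. For fixed $P$, the minimax theorem exchanges this maximum with the infimum over those $M$ with $\KL(M\|P)<\infty$. By concavity we may restrict to $u>0$ and write $u=1/(1+(c-1)\beta)$ with $c\ge1$. The combination is then $u\{\KL(M\|P)+c\epsilon\TV(M,Q)\}$. Lemma \ref{lem:dual}(i), with $c\epsilon$ in place of $\epsilon$, gives
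\[
D_\beta(Q)=\inf_{P\in\cP}\sup_{c\ge1,\ g\in c\cG}\frac{Qg-\log Pe^g}{1+(c-1)\beta}.
\]
The proof of Lemma \ref{lem:dual}(ii) supplies a sequence $(c_j,g_j)$ for which, for every $Q$, the expression with a maximum over $j\le J$ increases to $D_\beta(Q)$.

\emph{Procedure.} Let $w=\lceil L^2\rceil$ and $\kappa=\log(4w^2(1+e^\epsilon)/\delta)$, so that $\kappa=\beta L+O(\log L)$. Define
\begin{align*}
U_{I,j}(P)&=\sum_{i\in I}\big(g_j(X_i)-\log Pe^{g_j}\big),\\
y_I&=\inf_{P\in\cP}\max_{j\le w}\frac{U_{I,j}(P)-b-\log w-(c_j-1)\kappa}{c_j}.
\end{align*}
The statistics $y_I$ are $\epsilon$-sensitive. Run \eqref{eq:rec} with the truncated weights $f_I=\varphi(y_I)\mathbf 1\{y_I\ge-\kappa\}$.

\emph{Privacy.} Let $x,x'$ differ in position $i$. On both inputs, undo the truncation for the intervals containing $i$. By Lemma \ref{lem:grad}, the two resulting laws of $T$ are within a factor $e^\epsilon$ of each other. Undoing the truncation changes at most $w^2$ weights, each by at most $e^{-\kappa}$. By Lemma \ref{lem:seg}, it changes the probability of any event by at most $4w^2e^{-\kappa}$; for events containing $\infty$, pass to the complement. The total additive error is at most $(1+e^\epsilon)4w^2e^{-\kappa}=\delta$.

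\emph{False alarms.} If $y\ge-\kappa$ and $c\ge1$, then $y\le cy+(c-1)\kappa$. Hence, for every $P\in\cP$, we have $f_I\le e^{-b}w^{-1}\sum_{j\le w}e^{U_{I,j}(P)}$. Theorem \ref{thm:fa} applies.

\emph{Delay.} Let $n=\lceil(1+\eta)L/D_\beta\rceil$. There is a fixed $J$ such that every $P\in\cP$ has an index $j\le J$ with
\[
n(Qg_j-\log Pe^{g_j})\ge(1+\eta/2)(1+(c_j-1)\beta)L.
\]
By the law of large numbers for these $J$ functions, a post-change interval of length $n$ has $y_I\ge\eta L/(4\max_{j\le J}c_j)$ with probability $1-o(1)$. The bound \eqref{eq:path} holds with $S_I=y_I+b$, since it is trivial for truncated intervals. Theorem \ref{thm:delay} applies with $m=n$ and $p=o(1)$.

\emph{Lower bound.} Fix $\eta\in(0,1)$. Choose $P$ and $M$ for which the maximum defining $D_\beta$ is at most $D_\beta+\eta$. Let $n=\lfloor(1-\eta)L/(D_\beta+2\eta)\rfloor$. Let $(X_i,Y_i)_{i\le n}$ be i.i.d.\ maximal couplings of $Q$ and $M$. Let $N$ count their disagreements, and put $\Lambda=\sum_i\log(dM/dP)(Y_i)$. With probability $1-o(1)$,
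\[
\epsilon N+\Lambda\le(1-\eta)L\quad\text{and}\quad\epsilon N\le(1-\eta)\beta L.
\]
Put $u(x)=\Pro(T\le n\mid x)$ and $\bar\delta=\delta/(e^\epsilon-1)$. For neighboring inputs, $u(x)+\bar\delta\le e^\epsilon(u(x')+\bar\delta)$. On the above event, therefore,
\[
u(X)\le e^{\epsilon N}(u(Y)+\bar\delta)\le\gamma^{1-\eta}e^{-\Lambda}u(Y)+\gamma^{(1-\eta)\beta}\bar\delta.
\]
By \eqref{eq:fhi}, $\Exp[e^{-\Lambda}u(Y)]\le\Pro_\infty(T\le n)\le n/\gamma$. Hence $\Pro_0(T\le n)\to0$ and $\Exp_0T\ge(1-o(1))n$. Let $\eta\downarrow0$ in both bounds.
\end{proof}

\end{document}
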